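# Polynomial Kernels for Edge Deletion with a Forbidden Graph on Five Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the problem $H$-free Edge Deletion asks whether deleting at most $k$ edges from an input graph can leave it without an induced copy of $H$. The existence of a polynomial kernel is settled when $H$ has at most four vertices. We settle it for 33 of the 34 graphs on five vertices, the exception being the dart. Gem-free Edge Deletion has a polynomial kernel, which gives a second counterexample to a conjecture of Marx and Sandeep. Apart from the gem, the prison and three trivial cases, none of these 33 problems has one unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1 Introduction

A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. In $H$-free Edge Deletion we must make a graph $H$-free by deleting at most $k$ edges, and in $H$-free Edge Completion by adding at most $k$ edges. Complementation turns deletion for $H$ into completion for $\overline H$. Both problems are fixed-parameter tractable [4], and in 2006 Cai asked whether the deletion problem always has a polynomial kernel. The difficulty is that one modification can create new copies of $H$ and force further modifications. Kratsch and Wahlström [10] turned this propagation into a lower bound, and Cai and Cai [5] classified paths, cycles and 3-connected graphs.

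The last open cases on four vertices were the claw and its complement. As a step towards the claw, Eiben and Lochet [7] gave a polynomial kernel for deletion to line graphs. Very recently, Yuan, Sheng and Xiao [13] obtained a polynomial kernel for Claw-free Edge Deletion, and Yuan [12] ruled one out for Claw-free Edge Completion.

For graphs on at least five vertices, Marx and Sandeep [11] conjectured that a polynomial kernel exists only if $H$ is complete or has at most one edge. They reduced the conjecture to nineteen graphs on five or six vertices. Bel Houari-Durand, Eiben and Wahlström [2] settled two of them. They refuted the conjecture with a kernel for the *prison* $\overline{P_3+2K_1}$, and they proved a lower bound for its complement. We find one more positive case, the *gem*, which is a $P_4$ together with a vertex adjacent to all of it.

**Theorem 1.** *Gem-free Edge Deletion admits a kernel with $O(k^{200})$ vertices.*

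Our main result covers every five-vertex graph except the *dart*, which is a diamond with a pendant vertex attached to a vertex of degree three.

**Theorem 2.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and let $H$ be a graph on five vertices other than the dart. Then $H$-free Edge Deletion, and equivalently $\overline H$-free Edge Completion, admits a polynomial kernel if and only if $H$ is complete, has at most one edge, is the prison, or is the gem.*

We do not resolve the dart. Some of the easier lower bounds in Theorem 2 also follow from [11]. We prove those too, so that the theorem does not depend on the list given there.

### Overview of the Proofs

The kernel works with vertex weights. It merges twins, splits vertices whose neighborhood is disconnected, and finds a small set $X$ that contains two edges of every gem. In Section 3 we show that no set outside $X$ can then be attached to its surroundings like a module. Section 4 uses this to show that a large clique outside $X$ contains a long regular sequence, and hence an irrelevant vertex. Once cliques are small, the common neighborhoods of edges induce only polynomially many distinct sets outside $X$. In Section 5 we keep a few vertices from every Boolean combination of three such sets.

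The lower bounds are in Section 6. Most of them use one tree whose nodes carry labels. A solution must choose half of the labels, and it must pay for every node reachable from the root through chosen labels. In the cheap solutions these nodes grow into a single module or a single clique, which makes $H$-freeness easy to check.

## 2 Preliminaries

We write $u\sim v$ if $u$ and $v$ are adjacent. A vertex outside a set $M$ is *complete*, *anticomplete* or *mixed* on $M$ if it is adjacent to all, none, or some but not all of $M$. A *module* is a set on which no vertex is mixed. Two vertices forming a module are *twins*; they are *true* twins if adjacent and *false* twins otherwise. A *cograph* is a $P_4$-free graph. We use that cographs are perfect, that they have twins when they have at least two vertices, and that they are described by cotrees with alternating union and join nodes. A modification set *touches* the ends of its pairs.

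**Small graphs.** We write $(x;a,b,c,d)$ for a gem with center $x$ and induced path $abcd$. We write $[p,q;c,d]$ for a diamond, that is, $K_4$ minus the edge $cd$, with *spine* $p,q$ and *tips* $c,d$.

- The *kite* is a diamond with a pendant vertex at a tip.
- $W_4^-$ is a diamond with a further vertex adjacent to exactly the two tips.
- The *bull* and the *cricket* are triangles with two pendant vertices, attached to different vertices and to the same vertex, respectively.
- The *banner* and $K_4^+$ are $C_4$ and $K_4$ with one pendant vertex.
- The *fork* is the claw $K_{1,3}$ with one edge subdivided.

**Weights.** In a weighted instance each vertex has a positive integer weight, and modifying $uv$ costs $w(u)w(v)$. A vertex of weight $k+1$ is *heavy*. No solution touches a heavy vertex. An *expansion* replaces each vertex $v$ by a class of $w(v)$ twins. The next observation is used in [12].

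**Observation 3.** *If an expansion has a solution of size at most $k$, then the weighted instance has a solution of cost at most $k$.*

*Proof.* Pick one vertex from each class uniformly at random and restrict the solution to these vertices. The expected cost is at most $k$. ∎

**Kernelization.** A problem is *incompressible* if it has no polynomial compression, and hence no polynomial kernel, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Incompressibility is transferred by polynomial-time reductions that increase the parameter polynomially. It also follows from an OR-cross-composition from 3-SAT [3]. This is a polynomial-time map from $2^h$ formulas, each with $N$ variables and $m$ clauses, to one instance with parameter polynomial in $N+m+h$ that is positive exactly when some formula is satisfiable. We use three known results.

**Theorem 4** ([5], [2]). *$H$-free Edge Deletion is incompressible if $H$ or $\overline H$ is a path or a cycle with at least four edges, if $H$ is 3-connected and not complete, or if $H=P_3+2K_1$.*

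**Theorem 5** ([1], see also [11]). *Let $H'$ arise from a non-regular graph $H$ by removing all vertices of minimum degree, or all vertices of maximum degree. If $H'$-free Edge Deletion is incompressible, then so is $H$-free Edge Deletion.*

**Theorem 6** ([12]). *Claw-free Edge Completion is incompressible, even on connected graphs of maximum degree at most $k$ in which all claws have the same center.*

The degree bound is not in the statement in [12], but it holds for the graphs built in Section 3 of that paper. In its notation, their degrees are at most $5B^{15}$, while $k>B^{17}$.

## 3 Structure of Reduced Instances

In Sections 3–5 we consider weighted Gem-free Edge Deletion, starting with unit weights. Weights above $k+1$ are always lowered to $k+1$. Each rule is applied only when the earlier ones do not apply.

**Reduction Rule 1.** *Delete isolated vertices. Replace two twins by one vertex carrying their total weight.*

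*Proof of safeness.* The gem is connected and has no twins, so solutions of the new instance lift to the old one. Conversely, take a solution of the old instance. Let the merged vertex behave like the twin that loses the smaller weight of other neighbors. This does not increase the cost. ∎

**Reduction Rule 2.** *If $G[N(v)]$ is disconnected, replace $v$ by one copy of weight $w(v)$ for each component, adjacent to exactly that component.*

*Proof of safeness.* The edges of the two graphs correspond, with equal costs. Delete corresponding sets of edges. All neighborhoods in a gem are connected, so a gem in the old graph uses only one component of $G[N(v)]$ and survives the split. A gem in the new graph has diameter two, so it contains at most one copy of $v$. A vertex of the gem that is nonadjacent to this copy shares a neighbor with it, and thus lies in no other component of $G[N(v)]$. Hence the gem is induced in the old graph too. ∎

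Following [2], we greedily compute a maximal family $\mathcal P$ of edge-disjoint gems. For each edge $e$ of these gems, we compute a maximal family $\mathcal P_e$ of gems that contain $e$ and are otherwise edge-disjoint.

**Reduction Rule 3.** *If $|\mathcal P|>k$, reject. If $|\mathcal P_e|>k$, delete $e$ and subtract its cost from $k$, rejecting if $k$ becomes negative.*

This is safe because every solution contains an edge of every gem.

Suppose now that no rule applies. Let $X$ be the set of vertices of the gems in all these families, and let $O=V(G)\setminus X$. Then $|X|=O(k^2)$, the graph has no twins, and every neighborhood is nonempty and connected. By the maximality of the families,
$$\text{every gem of } G \text{ has at least two edges with both ends in } X. \tag{1}$$
Whenever we say below that a gem *would arise*, that gem violates (1).

**Observation 7.** *Let $M\subseteq O$ be connected, let $p$ and $t$ be complete to $M$, and let $q\sim p$ be mixed on $M$. Then $t\in N[p]\cup N(q)$.*

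*Proof.* Choose an edge $xa$ in $M$ with $q\sim x$ and $q\not\sim a$. If the statement failed, $(x;q,p,a,t)$ would arise. ∎

**Lemma 8.** *Let $M\subseteq O$ with $|M|\ge2$, and let $P$ be a nonempty set of vertices complete to $M$. Then some vertex outside $M\cup P$ has a neighbor in $M$ and a neighbor in $P$.*

*Proof.* Take a counterexample with $|M|$ minimum and fix $s\in P$. Call a vertex *foreign* if it lies outside $M\cup P$ and has a neighbor in $M$. Foreign vertices are anticomplete to $P$.

By (1), $G[M]$ is a cograph, so it has twins. They are not twins in $G$, so some foreign vertex $q$ is mixed on $M$. Let $M'\subsetneq M$ be a component of $G[N(q)\cap M]$. Let $P'$ be the set of foreign vertices $p$ for which $M'$ is a component of $G[N(p)\cap M]$.

Suppose that $r\notin M'\cup P'$ is adjacent to some $x\in M'$ and some $p\in P'$. Then $r\notin P$ because $p$ is foreign, and $r\notin M$ by the definition of $P'$. So $r$ is foreign. Let $M''$ be the component of $G[N(r)\cap M]$ containing $x$. By Observation 7 with $t=s$, the vertex $r$ is not mixed on $M'$, and $p$ is not mixed on $M''$. Thus $M'=M''$ and $r\in P'$, a contradiction.

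So no such $r$ exists. If $|M'|\ge2$, then $(M',P')$ is a smaller counterexample. If $M'=\{x\}$, then no edge of $G[N(x)]$ leaves $P'$, although $s\in N(x)\setminus P'$. This contradicts the connectivity of $G[N(x)]$. ∎

**Observation 9.** *Every $c\in O$ has a neighbor in $X$.*

*Proof.* If $N(c)=\{d\}$, then $N(d)=\{c\}$ because $G[N(d)]$ is connected, and $c,d$ are twins. So $|N(c)|\ge2$. If $N(c)\subseteq O$, then Lemma 8 fails for $M=N(c)$ and $P=\{c\}$. ∎

## 4 Bounding the Cliques Outside $X$

A *chain* is a sequence of distinct vertices, each carrying one of three letters, with two properties:

- the adjacency of two members is determined by their letters and their order;
- no vertex outside the sequence distinguishes two members with the same letter.

Every interval of a chain is a chain. A chain of length $(2k+6)^3$ has an interval that splits into $2k+6$ *blocks* of consecutive members, all using the same set of letters. To find it, cut the chain into $2k+6$ equal parts, and recurse into a part that misses a letter if there is one. The next rule is in the spirit of the comb reductions for trivially perfect graphs [6].

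**Reduction Rule 4.** *Given such an interval, delete a vertex $v$ of its last block.*

*Proof of safeness.* Solutions of $G$ restrict to $G-v$. Conversely, let $F$ be a solution for $G-v$. At least five of the first $2k+5$ blocks are untouched. Obtain $F'$ from $F$ by removing all edges with an end in the interval. Suppose that $G-F'$ has a gem. Replace its $j$-th vertex in the interval by a vertex with the same letter from the $j$-th untouched block. This gives a gem in $(G-v)-F$, a contradiction. ∎

**Lemma 10.** *There is a bound $\omega=O(k^9)$ such that, if $G[O]$ has a clique of size greater than $\omega$, a chain of length $(2k+6)^3$ can be found in polynomial time.*

*Proof.* Neighborhoods in $G[O]$ are cographs, so we can compute a maximum clique $Q$ of $G[O]$. For $v\notin Q$ let $Q_v=N(v)\cap Q$. Note that $Q_v=Q$ implies $v\in X$. If $Q_u$ and $Q_v$ are distinct and share a vertex $x$, then:

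- **(a)** if they are incomparable, then $u\sim v$;
- **(b)** if $Q_u\cup Q_v\ne Q$, then $u\not\sim v$.

Indeed, by symmetry we may choose $a'\in Q_v\setminus Q_u$. If (a) failed, $(x;u,a,a',v)$ would arise for $a\in Q_u\setminus Q_v$. If (b) failed, $(x;u,v,a',t)$ would arise for $t\in Q\setminus(Q_u\cup Q_v)$.

Call $a\in Q$ *exceptional* if $Q_v=\{a\}$ or $Q_v=Q\setminus\{a\}$ for some $v\notin Q$, and *plain* otherwise.

**Claim 1.** *At most $e=|X|^2+2|X|$ vertices are exceptional.*

Suppose first that $Q_v=\{a\}$ for some $v$. On a path in $G[N(a)]$ from $Q\setminus\{a\}$ to $v$, take the first vertex with this property, still called $v$. Its predecessor $p$ lies outside $Q$, and (b) gives $Q_p=Q$. So $p\in X$.

Suppose that $a,v$ and $a',v'$ give the same $p$, with $a\ne a'$. Then $(p;v,a,a',v')$ or $(p;v,v',a',t)$ is a gem, where $t\in Q\setminus\{a,a'\}$. By (1), both $v$ and $v'$ lie in $X$. So there are at most $|X|^2$ vertices $a$ of this first kind.

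Let $a$ be exceptional but not of the first kind, and put
$$M_a=\{a\}\cup\{v\in O\setminus Q: Q_v=Q\setminus\{a\}\}.$$
At most $|X|$ such vertices have $|M_a|=1$. For the others, Lemma 8 gives adjacent vertices $p,q$ with $p$ complete and $q$ mixed on $M_a$. Since $a$ is isolated in $G[M_a]$, there are nonadjacent $x,x'\in M_a$ with $q\sim x$ and $q\not\sim x'$.

As $a$ is not of the first kind, $p$ has a neighbor $t\in Q\setminus\{a\}$. Then $q\sim t$, or else $(p;q,x,t,x')$ would arise. In turn $q$ is adjacent to every other $t'\in Q\setminus\{a\}$, or else $(t;q,x,t',x')$ would arise. Since $q\notin M_a$, it follows that $q\in X$.

Suppose the same $q$ is obtained for $a'\neq a$. By (a), $M_a$ is complete to $M_{a'}$. For a non-neighbor $y\in M_{a'}$ of $q$ and $t\in Q\setminus\{a,a'\}$, the gem $(t;q,x,y,x')$ would arise. So at most $|X|$ further vertices are exceptional, which proves the claim.

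Fix $z_0\in Q$. For each $v$ with $\emptyset\ne Q_v\ne Q$, let $S_v$ be whichever of $Q_v$ and $Q\setminus Q_v$ avoids $z_0$. By (a) and (b), these sets are pairwise nested or disjoint. Together with $Q\setminus\{z_0\}$ and its singletons, they form a rooted tree.

Two plain leaves with the same parent would be twins in $G$. Hence each internal node has at most one plain leaf as a child, and each node without internal children has an exceptional child. So all but at most $2e$ internal nodes have exactly two children, one a plain leaf and one internal. These nodes form at most $2e$ paths. We obtain tree nodes $L_0\subset L_1\subset\dots\subset L_m$ with $L_i=L_{i-1}\cup\{z_i\}$, every $z_i$ plain, and $m\ge(|Q|-1-3e)/(2e)$. For $0<i<m$ let
$$A_i=\{v\notin Q:Q_v=L_i\},\qquad B_i=\{v\notin Q:Q_v=Q\setminus L_i\}.$$

Let $p\notin Q$ satisfy $Q_p=Q$, and let $i<j$.

- If $p$ has a neighbor $u\in A_i$, it is adjacent to every $u'\in A_j$. Otherwise $(z_i;u,p,z_j,u')$ would arise.
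- Symmetrically, if $p$ has a neighbor in $B_j$, it is complete to $B_i$.
- The vertex $p$ does not have neighbors $u\in A_i\cap O$ and $v\in B_j\cap O$. Otherwise $(p;u,z_i,z_0,v)$ or $(p;v,u,z_i,z_j)$ would arise.

We can therefore discard at most $3|X|$ indices, keep a longest remaining interval and renumber it, so that for $0<i<m$:

1. $A_i\cup B_i\subseteq O$;
2. no $p$ with $Q_p=Q$ is mixed on $\bigcup_j A_j$ or on $\bigcup_j B_j$;
3. no such $p$ has neighbors in both $A_i$ and $B_i$.

**Claim 2.** *We have $|A_i|,|B_i|\le1$. A vertex $u\in A_i\cup B_i$ is adjacent to $v\notin Q$ with $Q_v\ne Q$ exactly when $Q_u$ and $Q_v$ intersect and are incomparable.*

We treat a nonempty $A_i$; the argument for $B_i$ is symmetric. Consider the vertices outside $A_i$ that have a neighbor in $A_i$. Let $P$ consist of those that belong to $L_i$ or have a neighbor in $L_i$, and call the others *stray*. By (a), (b) and property 2, $P$ is complete to $A_i$.

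Suppose a stray vertex $v$ is adjacent to $u\in A_i$ and $p\in P$. Then $p\notin Q$. If $Q_p\ne Q$, then (b) gives $a\in L_i\cap Q_p$ and $a'\in L_i\setminus Q_p$, and $(u;v,p,a,a')$ would arise. If $Q_p=Q$, then $v$ is adjacent to every $t\in Q\setminus L_i$, since otherwise $(p;v,u,z_i,t)$ would arise. So $v\in B_i$, contrary to property 3.

Thus the stray vertices are anticomplete to $P$. Lemma 8 gives $|A_i|=1$, and the connectivity of its neighborhood shows that there are no stray vertices. With (a) and (b), this proves the claim.

List $z_i,A_i,B_i$ for $i=1,\dots,m-1$, with letters $Z,A,B$. By Claim 2, two members are adjacent exactly when the earlier has letter $Z$ or $B$ and the later has letter $Z$ or $A$.

Let $v\notin Q$ be unlisted, with $\emptyset\ne Q_v\ne Q$. Then $S_v$ is contained in $L_0$, contains $L_m$, or is disjoint from $L_m$. In each case Claim 2 shows that $v$ treats equal letters alike. The same holds for the remaining unlisted vertices, by Claim 2 and property 2. So the list is a chain. It is long enough once $|Q|$ exceeds a bound of order $e\,|X|\,k^3=O(k^9)$. ∎

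We apply Rule 4 whenever Lemma 10 supplies a chain, and then return to Rule 1. Apart from deleting isolated vertices, every application of Rules 1, 3 and 4 lowers the number of edges. Rule 2 preserves this number and increases the number of non-isolated vertices. The process therefore ends in polynomial time.

## 5 Finishing the Kernel

From now on no rule applies, so the cliques of $G[O]$ have size at most $\omega$.

**Lemma 11.** *For every $s\in X$, the cograph $K=G[N(s)\cap O]$ has $O(k^{31})$ classes of false twins.*

*Proof.* We identify the nodes of the cotree of $K$ with their vertex sets. We first show that a family of pairwise anticomplete join nodes has at most $|X|^2+|X|$ members.

For each member $M$, Lemma 8 gives adjacent vertices $p,q$ with $p$ complete and $q$ mixed on $M$. If $q\sim s$, we take $p=s$. Otherwise $p\sim s$ by Observation 7. Choose an edge $xa$ in $M$ with $q\sim x$ and $q\not\sim a$.

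Suppose that $p$ has a neighbor $u\in V(K)\setminus M$ that is anticomplete to $M$. For every such $u$ we have $q\not\sim u$, or else $(p;u,q,x,a)$ would arise. So the pair $(p,q)$ serves no other member. If $p=s$, then $q\in X$ because $M$ is a module of $K$. If $p\ne s$, then $(p;q,x,s,u)$ is a gem, so $p,q\in X$ by (1).

Suppose that $p$ has no such neighbor. Then $p$ serves no other member. A vertex of $K$ complete to $M$ is also complete to the siblings of $M$ in the cotree, so $p\notin V(K)$. Thus $p\in X$, and the bound follows.

The minimal join nodes are disjoint modules, and cographs are perfect. So there are at most $\omega(|X|^2+|X|)$ minimal join nodes. Each lies below at most $\omega$ join nodes, and each join node has at most $\omega$ children. Leaves with the same union parent are false twins. The number of classes is therefore $O(\omega^3|X|^2)$. ∎

Let $\mathcal F=\{N(c)\cap N(v)\cap O: cv\in E(G)\}$.

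**Lemma 12.** $|\mathcal F|=O(k^{66})$.

*Proof.* Choose a representative of each class in Lemma 11, for each $s\in X$. There are $O(k^{33})$ representatives. If $c\in X$ and $v\in O$, the set of $cv$ is determined by $c$ and the class of $v$. It suffices to show that in an edge $cv$ of $G[O]$ we can replace $c$ by a representative without changing the set, since we can then do the same with $v$.

By Observation 9, $G[N(c)]$ has a path from some $s\in X$ to $v$ whose other vertices lie in $O$. Let $c^*$ represent the class of $c$ in $G[N(s)\cap O]$, and assume $c^*\ne c$. Call a common neighbor $b$ of $c$ and $c^*$ *neutral* if $c$ and $c^*$ have the same neighbors in $N(b)\cap O$. Then $s$ is neutral.

Let $b$ be neutral, and let $a\in O$ be adjacent to $b$ and $c$. Then $a\sim c^*$. If some $u\in N(a)\cap O$ were adjacent to $c$ but not to $c^*$, then $u\notin N[b]$, and $(a;u,c,b,c^*)$ would arise. The same holds with $c$ and $c^*$ exchanged, so $a$ is neutral. Following the path, we find that $v$ is neutral, as required. ∎

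**Reduction Rule 5.** *For all $A,B,C\in\mathcal F$, mark $2k+5$ vertices in each of $A\cap B\cap C$, $(A\cap B)\setminus C$ and $A\setminus(B\cup C)$, or all vertices of the set if there are fewer. Delete the unmarked vertices of $O$.*

*Proof of safeness.* Solutions of $G$ restrict to the new graph. Conversely, let $F$ be a solution of the new instance, and suppose that $G-F$ has a gem. Choose one with as few removed vertices as possible, and let $x$ be a removed vertex in it. Note that $x$ is untouched.

If $x$ is the center of $(x;v_1,v_2,v_3,v_4)$, it belongs to the sets in $\mathcal F$ of the edges $v_1v_2$ and $v_3v_4$. Otherwise let $c$ be the center and $v_1,v_2,v_3$ the remaining vertices. Then $x$ belongs to the set of $cv_i$ exactly when $x\sim v_i$, which happens for at least one $i$.

In either case, $2k+5$ marked vertices belong to the same ones among these sets as $x$. One of them is untouched and lies outside the gem. It can replace $x$, which contradicts the choice of the gem. ∎

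*Proof of Theorem 1.* Apply Rules 1–4 as described, and then Rule 5 once. There remain $O(k|\mathcal F|^3)=O(k^{199})$ vertices, each of weight at most $k+1$. Output an expansion of this instance. It is equivalent by the safeness of Rule 1. ∎

## 6 Lower Bounds

### 6.1 Reductions from Known Cases

**Lemma 13.** *Deletion and completion are incompressible for $K_{2,3}$. Completion is incompressible for $K_{1,1,3}$, $K_{1,4}$, the fork and the cricket.*

*Proof.* For $K_{2,3}$ we reduce from the same problem for $C_4$. For each pair of vertices, add a new clique of size $2k+1$ complete to this pair. A remaining $C_4$ would extend to a $K_{2,3}$ by an untouched new vertex. Conversely, if the old graph becomes $C_4$-free, then two nonadjacent vertices never have three independent common neighbors.

For the other four graphs, let $(G,k)$ be an instance as in Theorem 6. For $K_{1,1,3}$, add a universal vertex. For $K_{1,4}$, attach to each vertex a private clique of size $2k+1$. In both cases the answer is unchanged. For the last two graphs we may assume that $|V(G)|$ exceeds any fixed polynomial in $k$, since otherwise the instance is already compressed.

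*The fork.* In a connected fork-free graph, every vertex is within distance two of every claw. Otherwise there is a path $x_1x_2x_3$ with $x_i$ at distance $i$ from the claw. If $x_1$ sees two leaves, they form a fork with this path. If not, two leaves missed by $x_1$ and the center form a fork, either with $x_1,x_2$ or with the third leaf and $x_1$. After adding $k$ edges to $G$, all degrees are at most $2k$. Since $G$ is large, the resulting graph is fork-free if and only if it is claw-free.

*The cricket.* Put $D=8k(k+1)$, $m=8(k+D+2)$ and $W=12k(k+1)m^2$. Expand each vertex into a clique of $W$ twins, and allow $kW^2$ additions. Claw-free completions of $G$ lift to claw-free, and thus cricket-free, completions.

Conversely, take a cricket-free completion. It has the following property.

> (∗) If $x,y$ are nonadjacent neighbors of $c$, then the other neighbors of $c$ that miss both $x$ and $y$ are independent.

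Call a vertex *busy* if it receives more than $DW$ edges. We claim that no vertex has an independent set $I$ of $m$ non-busy neighbors. If a vertex has $j$ neighbors in $I$, then by (∗) all but $m^2$ vertices of its class, and of each adjacent class, have at least $j-1$ neighbors in $I$. Since $G$ is connected and large, there are $m/2$ classes that each contain $W/2$ vertices with at least $m/2$ neighbors in $I$. The degrees in $I$ then sum to at least $m^2W/8>m(k+D+1)W$. This is impossible for non-busy vertices.

Now count claws on non-busy vertices from four different classes. Either some edge of the claw was added, or its center lies in the class of the unique claw center of $G$. So there are at most $3kW^2$ choices for the center and a first leaf, and at most $mW$ for a second leaf. By (∗) and the claim, there are fewer than $m$ choices for the third.

Pick one vertex from each class at random. The picked set contains such a claw with probability at most $3km^2/W=\frac1{4(k+1)}$. It contains a busy vertex with probability at most $2k/D=\frac1{4(k+1)}$. It spans more than $k$ added edges with probability at most $\frac k{k+1}$. Some choice avoids all three events and solves $(G,k)$. ∎

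### 6.2 Labelled Trees

Selecting an instance along a tree goes back to [10]. We use the following form. Let $T$ be a tree with root $r$ whose other nodes $v$ carry labels $\lambda(v)$ from a set $L$ of size $2n$. For $\sigma\subseteq L$, a node is *active* if all labels on its path from $r$ belong to $\sigma$.

**Lemma 14.** *From $2^h$ formulas we can construct in polynomial time such a tree and an integer $\ell\ge n\ge 2$, polynomial in $N+m+h$ and larger than any prescribed constant. Siblings have different labels, and so do a parent and its child. Moreover:*

1. *if some formula is satisfiable, then some $\sigma$ of size $n$ has at most $\ell$ active nodes;*
2. *otherwise, every $\sigma$ of size at least $n$ has more than $\ell^{10}$ active nodes.*

*Proof.* Add $h$ variables that encode the index of a formula. Let $n=N+h$, let $L$ be the set of literals, and take $\ell\ge1+n+h+2m$. Form a word $x\bar x$ for each variable $x$. For each clause of each formula, form the word consisting of the $h$ literals of its index followed by the negations of its three literals, which we may assume to be distinct. Repeat each word periodically up to length $\ell^{10}$, and let $T$ be the tree of prefixes.

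A satisfying assignment, together with its index, activates only proper prefixes of the unrepeated words. There are at most $\ell$ active nodes. If no formula is satisfiable, any $n$ literals include a complementary pair or form a full assignment. In both cases they include all letters of some word. ∎

Put $M=\ell^4$. Each of the next four proofs builds a weighted graph and outputs its expansion. Unspecified weights are one, and classes are independent sets unless stated otherwise. For soundness we use Observation 3. We extract a set $\sigma$ of size at least $n$ and show that the solution pays for every active node other than $r$. By Lemma 14(2), this exceeds the budget when no formula is satisfiable. For completeness we take $\sigma$ as in Lemma 14(1).

**Lemma 15.** *Completion is incompressible for the bull and for $K_4^+$.*

*Proof.* Start with $T$ and the vertex set $L$, and join each node $v\ne r$ to $\lambda(v)$. Add a vertex $r'$ adjacent to $r$. Add an edge $zz'$ complete to $r,r'$, and two adjacent heavy vertices $e,e'$ complete to $z,z'$. For each $y\in L$ add:

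- a heavy vertex $h_y$ adjacent to $y$;
- a vertex $p_y$ adjacent to $r$ and $y$;
- a vertex $q_y$ adjacent to $r$, $r'$ and $p_y$;
- a vertex $x_y$ of weight $M$ adjacent to $q_y$.

Let $k=(n+1)M-1$.

*Completeness.* Let $K$ consist of the active nodes, $r'$, and the $p_y$ with $y\in\sigma$. Partition the expansion into $K$, $\{z,z'\}$, the union of the classes of $e$ and $e'$, the sets $\{p_y,q_y\}$ for $y\notin\sigma$, and singletons. Join two parts completely whenever there is an edge between them. This adds at most $nM+O(\ell^3)\le k$ edges.

Each part is triangle-free, and so is the quotient graph with $K$ removed. The neighbors of $K$ in the quotient are $\{z,z'\}$, the vertices $y$ and $q_y$ for $y\in\sigma$, the parts $\{p_y,q_y\}$, and children of active nodes with labels outside $\sigma$. These are pairwise nonadjacent, so the whole quotient is triangle-free.

The bull has no nontrivial module, so it does not occur. Every $K_4$ consists of one edge from each of two parts. Any other vertex has no neighbor or at least two neighbors in it, so $K_4^+$ does not occur either.

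*Soundness.* Let $\sigma$ be the set of labels $y$ with $x_y$ untouched. Then $|\sigma|\ge n$. We show that every active node becomes complete to $\sigma$.

For the bull, let $y\in\sigma$. Then $y\not\sim q_y$, or the triangle $p_yq_yy$ forms a bull with $x_y$ and $h_y$. Hence $y\sim r$, or the triangle $rp_yq_y$ forms a bull with $y$ and $x_y$. Two labels $y,y'\in\sigma$ remain nonadjacent, or $ryy'$ forms a bull with $h_y$ and $h_{y'}$. Now let $u$ be complete to $\sigma$, and let $v$ be a child with label $y\in\sigma$. Then $v$ is adjacent to each other $y'\in\sigma$, or $uvy$ forms a bull with $y'$ and $h_y$.

For $K_4^+$, disregard $z,z',e,e'$ and call any other vertex *inner* if it is adjacent to $z$ or $z'$. Because of the clique $\{z,z',e,e'\}$, an inner vertex is adjacent to both. So if $uu'$ is an edge between inner vertices, every non-inner neighbor of $u$ is adjacent to $u'$. A label $y$ with an inner neighbor is not inner, because of $h_y$.

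For $y\in\sigma$, the vertex $p_y$ is inner. Otherwise $p_y\sim r'$, and $x_y$ is pendant on the clique $\{r,r',p_y,q_y\}$. Hence $y$ is adjacent to $r$ and to $r'$. Suppose that a node $u$ and its parent $u'$ are inner and complete to $\sigma$, where $u'=r'$ if $u=r$. A child $v$ of $u$ with label $y\in\sigma$ is inner, as otherwise $h_y$ is pendant on $\{u,u',v,y\}$. So $v$ is complete to $\sigma$ as well. ∎

The next construction forces one clique to grow, much as the lower bound in [2] forces one complete multipartite graph to grow.

**Lemma 16.** *Completion is incompressible for the kite, the dart, diamond${}+K_1$ and $W_4^-$.*

*Proof.* Let $U=V(T)\cup L$ be an independent set, and let $a$ be complete to $U$. For each node $v\ne r$, add a *gate* $u_v$ adjacent to $v$, its parent and $\lambda(v)$. For each $y\in L$, add a gate $g_y$ adjacent to $r$ and $y$. Call this bipartite graph $B$.

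For each $y$ we add a *switch* on new vertices, one of which is a vertex $x_y$ of weight $M$. We also add heavy vertices.

- *Kite.* The switch has a diamond $[p,q;c,d]$ with $c,d$ adjacent to $a$ and $g_y$, and $x_y$ is adjacent to $c$. Every vertex of $U\cup\{a\}$ gets a heavy pendant vertex.
- *Dart.* Do the same, except that $x_y$ is adjacent to $p$ instead of $c$, and $c$ also gets a heavy pendant vertex.
- *Diamond${}+K_1$.* The switch is $x_y$ alone, adjacent to $g_y$. Add a heavy isolated vertex. Then add two nonadjacent heavy vertices $z,z'$ adjacent to all other vertices except $a$.
- *$W_4^-$.* The switch has vertices $c,d,e$ forming a diamond $[c,e;a,d]$. Join $g_y$ to $c,d$, and join $x_y$ to $a,d$. Every nonadjacent pair of $B$ gets a heavy vertex adjacent to just that pair.

Let $k=(n+1)M-1$.

*Soundness.* Again let $\sigma$ consist of the labels $y$ with $x_y$ untouched. For $y\in\sigma$, the solution adds $ag_y$:

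- for the kite and the dart, $x_y$ forces $cd$, and then a heavy pendant vertex excludes $[c,d;a,g_y]$;
- for diamond${}+K_1$, the vertex $a$ must have a neighbor in $[x_y,g_y;z,z']$;
- for $W_4^-$, the vertex $x_y$ forces $ad$, and then a heavy vertex excludes $[c,d;a,g_y]$.

In all four cases, the heavy vertices exclude every diamond on $V(B)$ that has both a spine vertex and a tip in $U\cup\{a\}$. Excluding $[a,g_y;r,y]$ makes $r$ complete to $\sigma$. Excluding $[a,r;y,y']$ makes $\sigma$ a clique. Let a node $u$ be complete to $\sigma$, and let $v$ be a child with label $y\in\sigma$. Excluding in turn $[u,y;a,u_v]$, $[a,u_v;u,v]$ and $[a,u;v,y']$ for $y'\in\sigma$ makes $v$ complete to $\sigma$.

*Completeness.* Let $K$ contain $a$, $\sigma$, the active nodes and their gates. For $y\in\sigma$, let it also contain $g_y$ and the switch except $x_y$. Make $K$ a clique. For $y\notin\sigma$, join $x_y$ to $d$, $q$, $a$ or $e$, in the respective four cases. This adds at most $nM+O(\ell^2)\le k$ edges. Every vertex of $B-K$ has at most one neighbor in $K$, so $V(B)\cup K$ induces a diamond-free graph.

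For the kite, $c$ and $d$ are now false twins in each switch with $y\notin\sigma$. For the dart, $p$ and $q$ are true twins. Removing one twin from each pair leaves a diamond-free graph. This suffices, because the kite has no false twins and the dart has no true twins.

For diamond${}+K_1$, let $Z$ be the union of the classes of $z$ and $z'$. The graph without $Z$ is diamond-free, so every diamond contains a vertex of $Z$. It also contains an edge outside $Z$, and thus dominates every vertex except possibly $a$. The non-neighbors of $a$ outside $Z$ are independent, so the diamond dominates $a$ too.

For $W_4^-$, we may remove simplicial vertices, since $W_4^-$ has none. Every remaining diamond lies in a switch with $y\notin\sigma$, together with $a$ and $g_y$. Its tips are $a,d$, or $e,g_y$, or two vertices among $c$ and the class of $x_y$. In each case the common neighbors of the tips induce a star, whereas $W_4^-$ requires an induced $K_2+K_1$ among them. ∎

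**Lemma 17.** *Gem-free Edge Completion is incompressible.*

*Proof.* Let $Q$ be a clique consisting of two vertices $y,y^\circ$ for each $y\in L$, a vertex $q$ of weight $M$, and a heavy vertex $h$. Join $r$ to $q$ and to all $y^\circ$. For each $y$, add $x_y$ of weight $M$ adjacent to $y$ and $y^\circ$. For each node $v\ne r$, add a triangle $v,v^\circ,h_v$ with $h_v$ heavy. Join $v$ and $v^\circ$ to the parent of $v$, and join $v^\circ$ to $\lambda(v)$. Let $k=(n+1)M^2-1$.

*Soundness.* Let $\sigma$ consist of the labels $y$ for which $x_yq$ is not added. Then $|\sigma|\ge n$. For $y\in\sigma$, excluding $(y^\circ;h,q,r,x_y)$ gives $x_y\not\sim r$, and excluding $(y^\circ;x_y,y,q,r)$ gives $y\sim r$.

Let a node $u$ be complete to $\sigma\cup\{q\}$, and let $v$ be a child with label $y\in\sigma$. Excluding $(y;h,q,u,v^\circ)$ and then $(q;h,y',u,v^\circ)$ for $y'\in\sigma$ makes $v^\circ$ complete to $\sigma\cup\{q\}$. Excluding $(v^\circ;h_v,v,u,t)$ for $t\in\sigma\cup\{q\}$ does the same for $v$.

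*Completeness.* Let $S$ consist of $q$, $\sigma$ and all $y^\circ$. Let $K$ consist of $S$, $r$, and the vertices $v,v^\circ$ of the other active nodes. Make $K$ a clique, and for $y\notin\sigma$ make $x_y$ complete to $Q\setminus\{h\}$. This costs at most $nM^2+O(\ell^2M)\le k$. The gem has no twins, so it suffices to check the weighted graph.

For an inactive node $v$, the edge $v^\circ\lambda(v)$ lies in no triangle. The two triangles on $vv^\circ$ share no edge with any other triangle. So no gem uses $v$, $v^\circ$ or $h_v$, and we remove them.

Now $v,v^\circ$ are twins for active $v\ne r$, and $y,y^\circ$ are twins for $y\in\sigma$. Remove one vertex of each pair. The corresponding vertices $h_v$ and $x_y$ then have degree one, and we remove them too. The remaining vertices of $S$ are universal. The rest is the disjoint union of a clique with the join of a clique and an independent set. This graph is a cograph. ∎

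**Lemma 18.** *$K_{1,4}$-free Edge Deletion is incompressible.*

*Proof.* Here classes are cliques. Nodes and labels have weight $W=(n+1)M$. Take three disjoint cliques $C_0,C_1,C_2$, each containing a heavy vertex $h_i$. Put the nodes of even depth in $C_0$, those of odd depth in $C_1$, and the labels in $C_2$. Add the edges of $T$ and the edges $v\lambda(v)$.

Put a vertex $x$ of weight $M$ in $C_0$ and a heavy vertex $x'$ in $C_1$, both complete to $L$. Finally, add a vertex $t$ adjacent to all labels and all nodes except $r$. Let $k=(n+1)MW-1$. Since $k<W^2$, edges among nodes and labels cannot be deleted.

*Soundness.* At least $n$ labels keep their edge to $x$; they form $\sigma$. Each $y\in\sigma$ loses its edge to $t$, because of the leaves $t,x,x',h_2$. Let $v\in C_i$ have a label $y\in\sigma$ and a parent $u$ nonadjacent to $t$. Then $v$ loses its edge to $t$, because of the leaves $t,u,y,h_i$. So each active node other than $r$ costs $W$.

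*Completeness.* Delete the edges from $t$ to $\sigma$ and to the active nodes, and those from $x$ to $L\setminus\sigma$. This costs at most $nMW+(n+\ell)W\le k$. The claw $K_{1,4}$ has no true twins, so we check the weighted graph. An induced $K_{1,4}$ would have $t$ as a leaf and one further leaf in each $C_i$. Its center is a neighbor of $t$.

If the center is a label outside $\sigma$, all its neighbors in $C_0$ are adjacent to $t$. If it is an inactive node, two of the leaves must be an active parent and a label in $\sigma$, so the node would be active. Both cases are impossible. ∎

### 6.3 Trees with Conflicts

For the last two graphs we use a tree in which the children of each node are partitioned into *groups* of size one or two. A *selection* starts at the root and takes exactly one child from each group of each selected node. Some disjoint pairs of leaves are declared to be *conflicts*.

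Given $2^h$ formulas, let a binary tree select a formula. Below it, select one literal node for each variable and, in two steps, one literal occurrence in each clause. For each occurrence, hang a path of twelve only children below it and another below the node of the opposite literal. The ends of these two paths form a conflict. All selections have size at most some $k$ polynomial in $N+m+h$. A conflict-free selection exists exactly when some formula is satisfiable.

**Lemma 19.** *Deletion is incompressible for $K_{1,1,3}$ and for $W_4^-$.*

*Proof.* We use unweighted graphs with budget $k$. A *big* set has $2k+2$ vertices, so at least two of them are untouched. Every node $x$ receives an edge $e_x$. The edge of the root is removed from the input.

In both constructions, the absence of $e_x$ forces the deletion of a child edge in each group of $x$, and two conflicting edges cannot both be deleted. So a solution yields a conflict-free selection. Conversely, we show that deleting the edges of a conflict-free selection is a solution.

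*The graph $K_{1,1,3}$.* For a non-leaf node with $e_x=uv$, add an edge $ab$ complete to $u,v$. Add three big cliques $C,D,D'$ that are complete to each other. Join $C$ to $a,b,u,v$, join $D$ to $u$, and join $D'$ to $v$. Call these vertices, together with $u$ and $v$, the *gadget* of $x$.

For each group add an *apex* $w$ adjacent to $a$ and $b$, and make the apexes of $x$ a clique. The edges of the children are $aw$ and $bw$. If the group has one child, its edge is $aw$, and we lock $bw$ by a big clique complete to $b$, $w$ and a further big clique. For a conflict with edges $aw$ and $a'w'$, identify $w$ with $w'$ and add a big clique complete to $a,w,a'$.

After a solution is applied, no big clique is complete to an independent triple of vertices whose edges to it we track through its untouched members. Precisely, two untouched vertices of a big clique cannot have three independent common neighbors. This prevents the deletion of locked edges and of $ab,au,av,bu,bv$, and it enforces the conflicts. If $uv$ is absent and an apex $w$ keeps both $aw$ and $bw$, then $a,b,u,v,w$ induce $K_{1,1,3}$.

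After deleting a conflict-free selection, we check that no edge has three independent common neighbors.

- A gadget has no independent triple, even without $uv$. It contains all common neighbors of its edges other than $uv$ and $ab$. The edges at lock and conflict cliques are equally immediate.
- The common neighbors of $ab$ form two cliques if $uv$ is present. Otherwise they all lie in the gadget.
- The common neighbors of two apexes lie in the apex clique and in $\{a,b\}$.
- Consider a remaining edge $aw$; the case $bw$ is symmetric. Its common neighbors are one clique added for this edge, some apexes, and possibly $b$. If $b$ is among them, then $x$ is not selected, so $b$ is complete to the apexes. In either case two cliques cover them.

*The graph $W_4^-$.* For a non-leaf node with $e_x=uv$, add a big clique complete to $u,v$. For each group add an apex $w$ adjacent to $u,v$; the edges of the children are $uw$ and $vw$. An only child gets the edge from $w$ to the more recently created one of $u,v$, and the other edge is locked. Here an edge is locked by two anticomplete big cliques that are complete to it.

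Each path of only children now gives the square of a path. Any two edges of conflict leaves are therefore at distance more than ten. For a conflict with edges $uv$ and $u'v'$, add the four edges between them and lock these. Also add a big independent set $I$ complete to $u,v,u'$.

A graph is $W_4^-$-free exactly when no two nonadjacent vertices have an induced $K_2+K_1$ among their common neighbors. So locked edges stay, and the absence of $uv$ forces every apex to lose an edge. If both edges of a conflict were deleted, then $u'$, a vertex of $I$, and $v'$ would form a $K_2+K_1$ for $u,v$.

Delete a conflict-free selection. The common neighbors of the ends of an absent edge $e_x$ then induce a clique or a star. It remains to consider pairs that were never adjacent.

The graph is glued along edges from cliques and conflict pieces. This gluing is tree-like in every ball of radius two, because conflict edges are far apart. So two vertices in no common piece have at most two common neighbors. The only other pairs lie in a set $I\cup\{v'\}$. Their common neighbors are $u,v,u'$, and $u'$ is adjacent to both $u$ and $v$. ∎

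*Proof of Theorem 2.* The problem is polynomial-time solvable if $H$ has at most one edge [1]. For $K_5$ it is a hitting set problem with sets of size ten, and the sunflower lemma gives a polynomial kernel [8]. The prison is treated in [2], and the gem in Theorem 1. Excluding the dart, 28 graphs remain. The table lists them, with every completion result translated by complementation.

| $H$ | Incompressible by |
|---|---|
| $P_5$, $\overline{P_5}$, $C_5$, $K_5-e$, $P_3+2K_1$ | Theorem 4 |
| $C_4+K_1$, banner, the wheel $W_4$, and their complements | Theorem 5, from $C_4$ and $\overline{C_4}$ |
| $K_4^+$ | Theorems 5 and 6, from $K_3+K_1$ |
| $K_{2,3}$, $K_3+K_2$, $K_3+2K_1$, $K_4+K_1$, kite, diamond${}+K_1$ | Lemma 13 |
| bull, $K_{1,3}+K_1$ | Lemma 15 |
| fork, paw${}+K_1$, cricket, $P_3+K_2$ | Lemma 16 |
| $P_4+K_1$ | Lemma 17 |
| $K_{1,4}$ | Lemma 18 |
| $K_{1,1,3}$, $W_4^-$ | Lemma 19 |

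∎

## 7 Concluding Remarks

Among graphs on at most five vertices, the kernelization of $H$-free Edge Deletion is now open only for the dart. We expect Dart-free Edge Deletion to have a polynomial kernel, but we have no proof. Dart-free graphs include all claw-free graphs, so a kernel will probably need the methods of [13]. The editing problem for the claw also remains open.

We made no attempt to lower the exponent in Theorem 1. The cubic kernel for cograph deletion [9], from which we borrow the use of modules and sunflowers, suggests that it is far from optimal.
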